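\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\hp}{\hat{\bf p}}
\newcommand{\mi}{m_\infty}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Damping of the long wavelength Goldstone modes\\
in the broken phase of the hot $O(N)$ scalar theory\\
to leading order in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The damping rate of long wavelength Goldstone modes is calculated for the
weakly coupled $O(N)$ scalar theory at any fixed $0<T/T_c<1$. The
exponentially small one-loop rate is shown to be overtaken by a term
quadratic in the wave number, which depends on the coupling only through a
logarithm. Two operator identities make the cancellation between self-energy
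and vertex corrections explicit. The contributions of hard collisions and of
soft fluctuations are then obtained in closed form. For $N=2$ the result
holds down to zero wave number and gives the hydrodynamic coefficients. For
$N>2$ it is complete above the collision rate of the hard particles and has
logarithmic accuracy below it.
\end{abstract}

\section{Introduction}

The lifetime of a large domain in which the order parameter of a hot medium
is slightly rotated is set by the damping rate $\Gamma(k)$ of the Goldstone
modes. Jakov\'ac, Patk\'os, Petreczky and Sz\'ep \cite{jpps} computed this
rate at one loop in the $O(N)$ scalar theory, for temperatures above the mass
$M$ of the radial (Higgs) mode. They identified the scale $M_2=M^2/4T$ and
found
\be
\Gamma\propto k^{-1}e^{-M_2/k},\qquad k\ll M_2 .
\label{old}
\ee
The suppression arises because a soft Goldstone quantum can turn a thermal
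Goldstone particle into a Higgs particle only if the thermal particle is very
energetic. Related one-loop results appear in \cite{pt,rischke,bps}.

Higher orders were expected to change this behavior. Jakov\'ac
\cite{jakovac} gave the internal lines a finite width and obtained a rate
independent of $k$. He pointed out that this contradicts the stability of a
homogeneous rotation, and suggested that vertex corrections were missing.
Two-loop dissipation in the linear sigma model was studied in \cite{mocsy}.
Hydrodynamics requires $\Gamma\propto k^2$ but leaves the coefficient open
\cite{ss,gsty}. In chiral perturbation theory the coefficient is known to
logarithmic accuracy from \cite{smilga,mrvb}, and to full leading order from
the work of Torres-Rincon and Teaney \cite{trt}. These last calculations
contain no Higgs particles and require $T\ll M$. At weak coupling $\lambda$
this means $T/T_c\ll\sqrt\lambda$. We are not aware of a corresponding
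result for the regime $T>M$ of Ref.~\cite{jpps}.

In this paper we calculate the rate for $\lambda\to0$ at fixed $T/T_c<1$.
The thermal expectation value $v$ of the field is then of order $T$, and
$M\ll T$. For $k\ll M_2$ we find, in addition to the exponential term,
\be
\Gamma=\frac{k^2T^3\,(12v^2+T^2)}{48\pi v^2\,(3v^2+T^2)^2}
\left[(N-2)\,\bar L(k)+N\,b\,\frac{T^2}{v^2}\right],
\label{main}
\ee
\be
b=\frac{15}{2}\left(\frac{\zeta(3)}{\pi^2}-\frac{7\zeta(5)}{\pi^4}\right)
=0.3546\ldots
\label{b}
\ee
Here $\bar L$ is a logarithm, given together with its additive constant in
Eqs.~(\ref{L}) and (\ref{Lbar}). The term (\ref{main}) carries no power of
$\lambda$. It exceeds the exponential term as soon as
$k\lesssim M_2/\ln(1/\lambda)$.

The two terms in the bracket have a simple origin. The second describes
absorption of the wave during a collision of two hard particles. The
collision amplitude is of order $\lambda$, but it is divided by the splitting
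$M^2\propto\lambda$ between the Higgs and Goldstone masses. The first term
describes scattering of the wave on fluctuations of the unbroken $O(N-1)$
charges, together with collinear splitting of thermal Goldstone particles.

Our separation of the first term into collinear and soft parts follows
\cite{trt}. The soft part is evaluated with the light-cone sum rule of
Aurenche, Gelis and Zaraket \cite{agz}, in the form based on causality that
is due to Caron-Huot \cite{caronhuot}. Such a sum rule was applied in
\cite{trt} to the current correlator. Here it is applied to the Goldstone
propagator, which is strongly modified when $T\gg M$. Trading a current for
a force by means of the equations of motion is an idea familiar from the
memory function method \cite{gw}.

In section 2 we derive an exact equation for the Goldstone field. Section 3
collects the one-loop properties of the Goldstone propagator. The correlator
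of the source in the exact equation is calculated in section 4, and the
damping rate follows in section 5. Section 6 contains our conclusions. In
Appendix A the results are checked against conventional perturbation theory.
Appendix B gives the power counting of the omitted contributions, and two
integrals are evaluated in Appendix C.

\section{The exact equation of motion for the Goldstone modes}

We start from
\be
{\cal L}=\frac12(\partial_\mu\varphi_a)^2-\frac12m^2\varphi_a^2
-\frac{\lambda}{24}(\varphi_a^2)^2 ,
\ee
whose field equation is
\be
\partial^2\varphi_a=-\chi\varphi_a,\qquad
\chi=m^2+\frac\lambda6\varphi_b^2 .
\label{eom}
\ee
We put $\varphi_1=v+\sigma$ with $\langle\sigma\rangle=0$, and
$\varphi_i=\pi_i$ for $i=2,\dots,N$. With $M^2=\lambda v^2/3$,
$\chi_0=m^2+M^2/2$ and $\boldsymbol\pi^2=\sum_i\pi_i^2$ one has
\be
\chi=\chi_0+\frac{M^2}{2v^2}\left(2v\sigma+\sigma^2+\boldsymbol\pi^2\right).
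\label{chi}
\ee
Thermal masses are resummed as in \cite{jpps}. At leading order
$v^2=(N+2)(T_c^2-T^2)/12$, and the Higgs mass is $M$. We write
$K=(\omega,\bk)$ for the external momentum, $n(x)=1/(e^{x/T}-1)$, and
$G_R^{-1}(K)=-K^2+\Pi(K)$ for the inverse retarded Goldstone propagator.

The first identity is the conservation of the broken current
\be
j^\nu=\varphi_1\partial^\nu\varphi_i-\varphi_i\partial^\nu\varphi_1
=v\,\partial^\nu\pi_i-\partial^\nu(\sigma\pi_i)+2\sigma\partial^\nu\pi_i ,
\label{j}
\ee
where $i$ is a fixed index. If a source term $\eta\pi_i$ is added to
${\cal L}$, then $\partial\cdot j=\varphi_1\eta$. Let $R_O(K)$ be the linear
response of an operator $O$ to $\eta$, so that $R_{\pi_i}=G_R$ and
$R_{\partial\cdot j}=v$. At $\eta=0$ we define
\be
\overline O(K)=O(K)-R_O(K)\,G_R^{-1}(K)\,\pi_i(K).
\label{bar}
\ee
The correlators of barred operators consist of the diagrams that are
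one-particle irreducible in the channel $K$.\footnote{Write $R_O=ZG_R$, where
$Z$ is the irreducible retarded mixing vertex, and let $Y$ be the cut mixing
vertex. With $G^>$ the Wightman function of $\pi_i$, one has
$\langle O\pi_i^\dagger\rangle=ZG^>+YG_R^*$. The reducible part of
$\langle OO^\dagger\rangle$ is $ZG^>Z^*+ZG_RY^*+YG_R^*Z^*$. These three terms
cancel in $\langle\overline O\,\overline O^\dagger\rangle$.}
Applying (\ref{bar}) to $\partial\cdot j=0$ gives
\be
v\,G_R^{-1}(K)\,\pi_i(K)=iK\cdot\overline j(K).
\label{langevin}
\ee
Let $S(K)$ be the Wightman function of the right hand side. The KMS relation
$G^>=-2(1+n(\omega))|G_R|^2\,\im\Pi$ then yields
\be
-\im\Pi(K)=\frac{S(K)}{2v^2(1+n(\omega))}\simeq\frac{\omega}{2Tv^2}\,S(K).
\label{fdt}
\ee

The second identity concerns the symmetric tensor
\be
t^{\mu\nu}=\partial^\mu\varphi_1\partial^\nu\varphi_i
+\partial^\nu\varphi_1\partial^\mu\varphi_i
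-g^{\mu\nu}\,\partial\varphi_1\cdot\partial\varphi_i .
\ee
From (\ref{eom}) one finds
\be
\partial_\mu t^{\mu\nu}
=\partial^2\varphi_1\,\partial^\nu\varphi_i
+\partial^2\varphi_i\,\partial^\nu\varphi_1
=-\chi\,\partial^\nu(\varphi_1\varphi_i).
\ee
After inserting (\ref{chi}) this reads
\begin{align}
-\frac{2}{M^2}\partial_\mu t^{\mu\nu}={}&2\sigma\partial^\nu\pi_i
+\frac{2\chi_0}{M^2}\partial^\nu(\varphi_1\pi_i)
+\frac1v\left[(\sigma^2+\boldsymbol\pi^2)\partial^\nu\pi_i
+2\sigma\partial^\nu(\sigma\pi_i)\right]\nonumber\\
&+\frac1{v^2}(\sigma^2+\boldsymbol\pi^2)\,\partial^\nu(\sigma\pi_i).
\label{second}
\end{align}
We solve for $2\sigma\partial^\nu\pi_i$ and substitute into (\ref{j}), using
$2\sigma\partial^\nu(\sigma\pi_i)=\sigma^2\partial^\nu\pi_i
+\partial^\nu(\sigma^2\pi_i)$. The result is
$j^\nu=\partial_\mu U^{\mu\nu}-\xi_3^\nu-\xi_4^\nu$, with
\begin{align}
\xi_3^\nu&=\frac1v\,(\boldsymbol\pi^2+2\sigma^2)\,\partial^\nu\pi_i,\qquad
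\xi_4^\nu=\frac1{v^2}\,(\sigma^2+\boldsymbol\pi^2)\,\partial^\nu(\sigma\pi_i),
\label{xi}\\
U^{\mu\nu}&=-\frac2{M^2}t^{\mu\nu}
+g^{\mu\nu}\left[v-\sigma-\frac{\sigma^2}{v}
-\frac{2\chi_0}{M^2}\varphi_1\right]\pi_i .
\end{align}
Equation (\ref{langevin}) therefore takes the exact form
\be
v\,G_R^{-1}\pi_i=K_\mu K_\nu\overline U^{\mu\nu}
-iK\cdot(\overline\xi_3+\overline\xi_4).
\label{exact}
\ee

The advantage of (\ref{exact}) is that the part of the source linear in $K$
contains neither $\lambda$ nor a term bilinear in the fields. The $U$ term
has the matrix element $-M^2$ between on-shell $\pi_i$ and $\sigma$ states,
so its two-particle cut is the one-loop result. Its other contributions are
suppressed by powers of $k/M_2$ (Appendix B). What remains to be calculated
is the correlator of $K\cdot\xi_3$ and that of $K\cdot\xi_4$.

\section{The two-point function of the Goldstone modes}

The one-loop self-energy \cite{jpps} at momentum $Q=(q_0,\bq)$ is
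\begin{align}
\Pi(Q)&=\frac{M^4}{v^2}\,[B(0)-B(Q)],\label{oneloop}\\
B(Q)&=\int\!\frac{d^3p}{(2\pi)^3\,4pE}\sum_\pm
\left[\frac{1+n(p)+n(E)}{E+p\pm q_0}+\frac{n(p)-n(E)}{E-p\pm q_0}\right],
\nonumber
\end{align}
where $E^2=(\bp+\bq)^2+M^2$ and $q_0\to q_0+i0$. We need it in three limits.

\paragraph{Small momenta.}
For $|q_0|,q\ll M$ the frequency dependence comes from the second term of
$B$, with $p\gg M$. We introduce $V=(1,\hp)$ and $\Delta_p=M^2/2p$. Then
$E-p=\Delta_p+\hp\cdot\bq$ and $n(p)-n(E)=-n'(p)(E-p)$, which gives
\be
\Pi(Q)=\frac{2q_0}{v^2}\int\!\frac{d^3p}{(2\pi)^3}\,n'(p)\,
\frac{\Delta_p^2\;V\cdot Q}{\Delta_p^2-(V\cdot Q)^2}.
\label{small}
\ee
For $|q_0|,q\ll M_2$ this becomes $-q_0^2T^2/3v^2$. The Goldstone pole is
therefore at $\omega=ck$, with
\be
c^2=\frac{v^2}{f^2},\qquad f^2=v^2+\frac{T^2}{3}.
\label{c}
\ee
This is the ratio of the stiffness to the charge susceptibility, as
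hydrodynamics requires \cite{ss}. Writing the pole as $ck-i\Gamma$ and using
(\ref{fdt}), we have
\be
\Gamma=-\frac{c^2\,\im\Pi}{2\omega}=\frac{S(K)}{4Tf^2}.
\label{GammaS}
\ee
The imaginary part of (\ref{small}) contributes
\be
\Gamma_1=\frac{c^2M^4}{32\pi v^2k}\sum_\pm
n\!\left(\frac{M^2}{2k(1\pm c)}\right),
\label{Gamma1}
\ee
which reduces to the rate of \cite{jpps} for $c\to1$.

\paragraph{Static limit.}
For $q\ll T$ the zero Matsubara mode dominates, and
$B(0,\bq)=(T/4\pi q)\arctan(q/M)$. Hence
\be
\Pi(0,\bq)=\mi^2\left[1-\frac Mq\arctan\frac qM\right],\qquad
\mi^2=\frac{M^3T}{4\pi v^2}=\frac{\lambda MT}{12\pi}.
\label{static}
\ee

\paragraph{The light cone.}
For $q_0=q$ and $M_2\ll q\ll T$ one has
$\im B=(T/16\pi q)\ln(1+4q^2/M^2)$. The real part follows from analyticity in
the upper half $q$-plane and from $B(0)=T/4\pi M$:
\be
\Pi(q,\bq)=\mi^2\left[1-\frac{iM}{2q}\ln\left(1-\frac{2iq}{M}\right)\right].
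\label{cone}
\ee
For $q\ll M$ this is $-i\lambda Tq/12\pi$, the classical damping of
\cite{jpps}. For $q\gg M$ it tends to $\mi^2$. At $q\sim T$ the function $B$
is only logarithmically large, so $\Pi-\mi^2$ is of order $\lambda^2T^2$ up
to logarithms, as are the two-loop terms. Thus fast Goldstone particles
propagate with the mass $\mi$. Their interaction rate is
$\gamma\sim\lambda^2T\ln(1/\lambda)$.

The scales of the problem are ordered as
\be
\gamma\;\ll\;\frac{\mi^2}{T}\sim\lambda^{3/2}T\;\ll\;M_2\sim\lambda T
\;\ll\;\mi\sim\lambda^{3/4}T\;\ll\;M\sim\lambda^{1/2}T .
\label{scales}
\ee

\section{The correlator of the source}

For a cut through $r$ lines with momenta $P_l$ we write $x_l=K\cdot P_l$ and
\be
\int_{(r)}=\int\prod_{l=1}^r\left[\frac{d^4P_l}{(2\pi)^4}\,G^>(P_l)\right]
(2\pi)^4\delta^4\Bigl(K-\sum_lP_l\Bigr).
\ee
We also put $\Omega=V\cdot K=\omega-\hp\cdot\bk$. The average over the
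direction $\hp$ is denoted by $\langle\dots\rangle_{\hp}$, so that
$\langle\Omega^2\rangle_{\hp}=\omega^2+k^2/3$. The contributions calculated
below are all of order $k^2T^2$, up to logarithms.

\subsection{Collisions of hard particles}

The correlator of $\xi_4$ is dominated by four lines with momenta of order
$T$. We can neglect their masses, and also $K$ inside the delta function, so
that $\sum_lx_l=0$. Let $u$ be the symmetric matrix whose only non-zero
entries are $u_{1i}=u_{i1}=1$. Up to a phase, the vertex of $K\cdot\xi_4$ is
\begin{align}
W_{abcd}=\frac2{v^2}\bigl[&(u_{ab}\delta_{cd}-\delta_{ab}u_{cd})(x_1+x_2)
+(u_{ac}\delta_{bd}-\delta_{ac}u_{bd})(x_1+x_3)\nonumber\\
&+(u_{ad}\delta_{bc}-\delta_{ad}u_{bc})(x_1+x_4)\bigr].
\label{W}
\end{align}
Since ${\rm tr}\,u=0$ and ${\rm tr}\,u^2=2$, the three index structures are
mutually orthogonal and each has the square $4N$. Therefore
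$\sum|W|^2=(16N/v^4)\sum_lx_l^2$. With the symmetry factor $1/4!$ we get
\be
S_4=\frac{8N}{3v^4}\int_{(4)}x_1^2
=\frac{8N}{3v^4}\,\langle\Omega^2\rangle_{\hp}\,H,\qquad
H=\int_{(4)}(P_1^0)^2\Big|_{K=0}.
\label{H}
\ee
The integral $H$ is convergent. Appendix C gives $H=bT^6/32\pi$, with $b$
defined in (\ref{b}). Thus
\be
S_4=\frac{N\,b\,T^6}{12\pi v^4}\,\langle\Omega^2\rangle_{\hp}.
\label{S4}
\ee

\subsection{The three-Goldstone cut}

The part $\sigma^2\partial^\nu\pi_i$ of $\xi_3$ does not contribute at
leading order, because a Higgs particle cannot emit an on-shell Goldstone
particle and remain a Higgs particle (Appendix B). The remaining part has the
vertex
\be
\frac2v\left(\delta_{ia}\delta_{bc}x_1+\delta_{ib}\delta_{ac}x_2
+\delta_{ic}\delta_{ab}x_3\right),
\label{V3}
\ee
where the indices take $N-1$ values. Its square is
$(4/v^2)[(N-2)\sum_lx_l^2+(K^2)^2]$. The last term is of higher order in $K$,
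so
\be
S_3=\frac{2(N-2)}{3v^2}\int_{(3)}\sum_lx_l^2 .
\label{S3}
\ee
In this subsection we take $k\gg\gamma$. The three lines then propagate
independently (Appendix B), but each must carry its full propagator. We write
\be
G^>=G^>_\infty+(G^>-G^>_\infty),
\ee
where $G_\infty$ is the free propagator of mass $\mi$. By (\ref{cone}), the
difference matters only for momenta $q\lesssim M$. If two lines are that
soft, so is the third, and this region is suppressed by $M/T$. Hence
$S_3=S_{\rm coll}+S_{\rm soft}$, where $S_{\rm coll}$ contains $G^>_\infty$
on all lines and $S_{\rm soft}$ is linear in the difference.

\paragraph{Collinear splitting.}
Three on-shell particles can balance the momentum $K$ only if they are almost
collinear. Let their momenta along $\hp$ be $p$, $q$ and $P=p+q$, and let
$\pm\bq_\perp$ be the transverse momenta of the first two. Energy
conservation reads
\be
|\Omega|=\frac{q_\perp^2P}{2pq}+\Omega_{\min},\qquad
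\Omega_{\min}=\frac{\mi^2}{2}\left(\frac1p+\frac1q-\frac1P\right).
\ee
Splitting corresponds to $\Omega>0$ and merging to $\Omega<0$. The opening
angle is at most of order $k/\mi\ll1$. Both processes have the statistical
weight $n(p)n(q)(1+n(P))$. Integration over $\bq_\perp$ turns the phase space
\be
\frac{d^3P}{(2\pi)^32P}\,\frac{dq\,d^2q_\perp}{(2\pi)^3\,4pq}\;
2\pi\,\delta\Bigl(|\Omega|-\Omega_{\min}-\frac{q_\perp^2P}{2pq}\Bigr)
\ee
into $dp\,dq\,\Theta(|\Omega|-\Omega_{\min})/32\pi^3$, averaged over $\hp$.
Any of the three lines can carry the momentum $P$, and
$\sum_lx_l^2=2\Omega^2(p^2+pq+q^2)$. We obtain
\be
S_{\rm coll}=\frac{(N-2)T^4}{12\pi v^2}
\left\langle\Omega^2\,F\!\left(\frac{2T|\Omega|}{\mi^2}\right)\right\rangle_{\hp},
\label{Scoll}
\ee
where, with $n_x=1/(e^x-1)$,
\be
F(z)=\frac3{2\pi^2}\int_0^\infty\!\!dx\,dy\,(x^2+xy+y^2)\,n_xn_y(1+n_{x+y})\,
\Theta\Bigl(z-\frac1x-\frac1y+\frac1{x+y}\Bigr).
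\label{F}
\ee
For $z\ll1$ the step function requires $x+y\geq3/z$, and $F$ is exponentially
small. In the opposite limit Appendix C gives
\be
F(z)\to\ln z+1-\frac{15\zeta(3)}{2\pi^2},\qquad z\to\infty .
\label{Flarge}
\ee

\paragraph{One soft line.}
Let $Q$ be the momentum of the soft line, which can be chosen in three ways.
The two hard lines have $\sum_lx_l^2=2p^2\Omega^2$. Summed over the two signs
of their energy, they give
\be
\int\!\frac{d^3p}{(2\pi)^3}\,n(1+n)\,\Omega^2\,2\pi\delta(V\cdot Q-\Omega)
=\frac{T^3}{6}\left\langle\Omega^2\,2\pi\delta(V\cdot Q-\Omega)\right\rangle_{\hp}.
\label{pair}
\ee
On the soft line $G^>=(2T/q_0)\,\im G_R$. With the $z$ axis along $\hp$ we
find
\be
S_{\rm soft}=\frac{(N-2)T^3}{3v^2}\langle\Omega^2I(\Omega)\rangle_{\hp},\qquad
I=\int\!\frac{d^2q_\perp}{(2\pi)^2}\int\!\frac{dq_0}{2\pi}\,
\frac{2T}{q_0}\,\im D(q_0),
\label{I}
\ee
\be
D(q_0)=G_R(q_0,\,q_z=q_0-\Omega,\,\bq_\perp)
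-\frac1{q_\perp^2+\Omega^2+\mi^2-2\Omega(q_0+i0)}.
\ee

This integral runs through the scales $k$, $M_2$ and $M$, at each of which
$G_R$ has a different form. It can nevertheless be done by the argument of
\cite{caronhuot}. In position space $G_R$ vanishes unless $t\geq|z|$, and
$q_0$ enters its Fourier transform through $e^{iq_0(t-z)}$. Therefore $D$ is
analytic in the upper half $q_0$-plane.

We close the contour by a semicircle whose radius is of order $T$. For
$M\ll|q_0|\lesssim T$ we have $|q_0\Omega|\ll M^2$, so $\Pi$ may be taken on
the light cone, and
\be
\int d^2q_\perp\,D=\pi\ln\frac{\mi^2-2\Omega q_0}{\Pi-2\Omega q_0}.
\label{tail}
\ee
By (\ref{cone}) this is of order $M/|q_0|$ up to logarithms, apart from an
integrable singularity at $2\Omega q_0=\mi^2$. The semicircle thus
contributes at relative order $M/T$. The approximation $|q_0|\ll T$ made in
(\ref{I}) causes an error of the same order. Cauchy's theorem leaves the pole
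at $q_0=0$:
\be
I=T\int\!\frac{d^2q_\perp}{(2\pi)^2}
\left[\frac1{q_\perp^2+\Omega^2+\Pi(0,\bq)}
-\frac1{q_\perp^2+\Omega^2+\mi^2}\right].
\label{sumrule}
\ee
From (\ref{static}), $0\leq\Pi(0,\bq)\leq\mi^2\min(1,q^2/3M^2)$. Dropping
$\Pi(0,\bq)$ therefore changes $I/T$ by $O(\mi^2/M^2)=O(\sqrt\lambda)$ times
a logarithm. Since $|\Omega|\ll\mi$, we arrive at
\be
I=\frac{T}{4\pi}\ln\frac{\mi^2}{\Omega^2},\qquad
S_{\rm soft}=\frac{(N-2)T^4}{12\pi v^2}
\left\langle\Omega^2\ln\frac{\mi^2}{\Omega^2}\right\rangle_{\hp}.
\label{Ssoft}
\ee

\section{Damping of the slow modes}

Inserting (\ref{S4}), (\ref{Scoll}) and (\ref{Ssoft}) into (\ref{GammaS})
gives our main result:
\be
\Gamma=\Gamma_1+\frac{T^3}{48\pi v^2f^2}
\left\langle\Omega^2\left[(N-2)L(\Omega)+N\,b\,\frac{T^2}{v^2}\right]
\right\rangle_{\hp},
\label{result}
\ee
\be
L(\Omega)=\ln\frac{\mi^2}{\Omega^2}+F\!\left(\frac{2T|\Omega|}{\mi^2}\right).
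\label{L}
\ee
The omitted terms are smaller by positive powers of $\lambda$ or $k/M_2$, or
for $N>2$ of $\gamma/k$, up to logarithms. For $\omega=ck$ the second term of
(\ref{result}) is Eq.~(\ref{main}), with
$\bar L=\langle\Omega^2L\rangle_{\hp}/\langle\Omega^2\rangle_{\hp}$.

\subsection{Wave numbers above the collision rate}

An elementary integration gives
$\langle\Omega^2\ln|\Omega|\rangle_{\hp}
=\langle\Omega^2\rangle_{\hp}\,[\ln k+\ell(c)]$, where
\be
\ell(c)=\frac{(1+c)^3\ln(1+c)+(1-c)^3\ln(1-c)}{2(1+3c^2)}-\frac13 .
\ee
On the two sides of the scale $\mi^2/T$ we therefore have
\be
\bar L=\begin{cases}
\displaystyle\ln\frac{2T}{k}-\ell(c)+1-\frac{15\zeta(3)}{2\pi^2},
&\mi^2/T\ll k\ll M_2,\\[10pt]
\displaystyle\ln\frac{\lambda MT}{12\pi k^2}-2\ell(c),
&\gamma\ll k\ll\mi^2/T .
\end{cases}
\label{Lbar}
\ee
In the upper range $\mi$ cancels between the soft and the collinear parts,
and (\ref{main}) does not depend on $\lambda$ at all. In the lower range the
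wave cannot supply the energy needed to split a hard particle, and the
coefficient of $\ln k$ doubles.

At $k\sim M_2$ the rate $\Gamma_1$ is of order $\lambda T$, while
(\ref{main}) is of order $\lambda^2T\ln(1/\lambda)$. To logarithmic accuracy
the two are equal at
\be
k\simeq\frac{2M_2}{(1+c)\ln(1/\lambda)} .
\ee
The exponential law thus holds only over a logarithmically narrow range of
wave numbers.

\subsection{The hydrodynamic limit}

\paragraph{The $O(2)$ model.}
For $N=2$ the operator $\boldsymbol\pi^2\partial^\nu\pi_i$ is a total
derivative, and only $S_4$ survives. This term is insensitive to the ratio
$k/\gamma$, so the result is valid down to $k=0$. In the notation
$2\Gamma=D_Ak^2$ of \cite{trt}, the attenuation constant is
\be
D_A=\frac{b\,T^5\,(12v^2+T^2)}{12\pi v^4\,(3v^2+T^2)^2},\qquad N=2 .
\label{DA}
\ee
The spatial part of $S$ equals $2T\sigma_Ak^2$, where $\sigma_A$ is the
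conductivity of the broken charge. Hence $\sigma_A=bT^5/36\pi v^4$. It grows
as $(T_c-T)^{-2}$ when $T_c$ is approached. Extrapolated to the border
$M\sim\lambda T$ of the critical region, it reaches $T/\lambda^2$, the size
expected from kinetic theory in the symmetric phase.

\paragraph{The case $N>2$.}
For $k\ll\mi^2/T$ only $S_4$ and $S_{\rm soft}$ remain. In position space the
latter is
\be
S_{\rm soft}=\frac{N-2}{v^2}\,K_\mu K_\nu\int d^4x\,e^{iKx}\,
(G^>-G^>_\infty)(x)\,C^{\mu\nu}(x),
\label{position}
\ee
where $C^{\mu\nu}$ is the correlator of one unbroken current
$\pi_a\partial^\mu\pi_i-\pi_i\partial^\mu\pi_a$. Equation (\ref{pair})
corresponds to free streaming,
$C^{\mu\nu}=(T^3/3)\langle V^\mu V^\nu\delta^3({\bf x}-\hp t)\rangle_{\hp}$.

At late times the slowly varying part of the first factor is the pole
contribution $T\,\Theta(r-c|t|)/4\pi r$. Along the path of a free particle it
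equals $T/4\pi|t|$. The time integral is logarithmic, and it is cut off at
$|t|\sim1/|\Omega|$, in agreement with (\ref{Ssoft}). For $k\lesssim\gamma$
free streaming ends earlier, at $|t|\sim1/\gamma$. After that the charge
diffuses and falls behind the front $r=c|t|$, where the first factor
vanishes. The logarithm therefore saturates:
\be
\bar L\simeq\ln\frac{\mi^2}{\gamma^2}
=\frac52\ln\frac1\lambda+O\!\left(\ln\ln\frac1\lambda\right),
\qquad k\lesssim\gamma .
\label{hydro}
\ee
Replacing $k$ by $\gamma$ in the low temperature logarithm $\ln(T/k)$, as is
appropriate for $T\ll M$ \cite{smilga}, would give 2 in place of $5/2$.

We have not determined the terms beyond the leading logarithm in
(\ref{hydro}). They require $C^{\mu\nu}$ from the linearized Boltzmann
equation. The sum rule which avoids this step in \cite{trt} is not available,
because for $c<1$ the Goldstone pole is not on the light cone.

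\subsection{Small explicit symmetry breaking}

Let us add $h\varphi_1$ to ${\cal L}$, with $m_\pi^2=h/v\ll M_2^2$. The two
identities of section 2 acquire the terms $-h\pi_i$ and $h\partial^\nu\pi_i$.
These are linear in $\pi_i$ and are removed by (\ref{bar}), so (\ref{exact})
is unchanged. The pole moves to $\omega^2=c^2(k^2+m_\pi^2)$, and $m_\pi^2$ is
added to the first denominator in (\ref{sumrule}). The second term of
(\ref{result}) remains valid with
\be
L(\Omega)=\ln\frac{\mi^2}{\Omega^2+m_\pi^2}
+F\!\left(\frac{2T|\Omega|}{\mi^2}\right).
\ee
For $m_\pi\gg\gamma$ the time integral in (\ref{position}) is cut off before
collisions matter. The result is then complete for every $N$ down to $k=0$.
A homogeneous oscillation, whose one-loop rate is exponentially small, decays
at the rate
\be
\Gamma(k=0)=\frac{m_\pi^2T^3}{48\pi f^4}
\left[(N-2)L(cm_\pi)+N\,b\,\frac{T^2}{v^2}\right].
\ee

\section{Conclusions}

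We have calculated the damping of the Goldstone modes below the scale
$M_2=M^2/4T$ to leading order in the coupling, at fixed $T/T_c<1$. The
starting point (\ref{exact}) is exact, and the subsequent steps rest on the
power counting of resummed perturbation theory.

The scale $M_2$ of Ref.~\cite{jpps} keeps its role as the place where the
rate falls steeply. The fall is by a factor of order $\lambda$, up to
logarithms, and is followed by the power law (\ref{main}). Large domains of
size $R$ therefore live for a time of order $TR^2$, again up to a logarithm,
rather than exponentially long. The rate vanishes for a homogeneous rotation,
which removes the difficulty noted in \cite{jakovac}. For $N>2$ a further
scale $\mi^2/T=\lambda M/12\pi$ appears, generated by the thermal mass of the
fast Goldstone particles.

The constant under the logarithm remains open in one case, namely $N>2$ with
both $k$ and $m_\pi$ at or below the hard collision rate. The critical
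region $M\lesssim\lambda T$ is outside the reach of the expansion.

\appendix

\section{Appendix}

Here we check the three contributions by conventional means.

\paragraph{Hard collisions.}
Consider a collision of four hard particles through the vertex $(M^2/v^2)X$,
where $X_{abcd}=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}
+\delta_{ad}\delta_{bc}$. The soft $\pi_i$ can attach to the leg $l$ with the
vertex $(M^2/v)u^{(l)}$, where $u^{(l)}$ acts on the index of that leg. The
intermediate propagator is $1/(s_lM^2+2x_l)$, with $s_l=1$ for an external
$\sigma$ and $s_l=-1$ for an external $\pi_i$. The amplitude is
\be
-\frac{M^4}{v^3}\sum_l\frac{u^{(l)}X}{s_lM^2+2x_l}
=-\frac{M^2}{v^3}\sum_ls_lu^{(l)}X+\frac2{v^3}\sum_lx_lu^{(l)}X+\dots
\ee
The matrix $s_lu^{(l)}$ generates rotations in the $(1,i)$ plane. The first
sum therefore vanishes, because $X$ is invariant. The second term is $W/v$,
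with $W$ given by (\ref{W}), as (\ref{exact}) requires. Self-energy
insertions alone would keep the squares of the individual terms of the first
sum and omit their interference. That produces a $k$-independent rate of the
kind found in \cite{jakovac}.

\paragraph{The sum rule.}
For $k\ll q_0\ll M$, direct integration over $\bq_\perp$ in (\ref{I}) gives
$(T/2\pi^2)\int(dq_0/q_0)(-\arg\Pi)$, with $\Pi$ taken near the light cone.
By (\ref{small}) and (\ref{cone}), $-\arg\Pi$ equals $\pi$ below $M_2$ and
$\pi/2$ between $M_2$ and $M$. To logarithmic accuracy
\be
I=\frac T{2\pi}\ln\frac{M_2}{k}+\frac T{4\pi}\ln\frac M{M_2}
=\frac T{4\pi}\ln\frac{MM_2}{k^2}.
\ee
This agrees with (\ref{Ssoft}), since $MM_2\sim\mi^2$.

\paragraph{The chiral two-loop rate.}
On shell, (\ref{V3}) divided by $v$ is the low energy $\pi\pi$ amplitude. For
$T\ll v$ the first line of (\ref{Lbar}) should therefore reproduce the
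two-loop rate of the non-linear sigma model. Using $\ell(1)=\ln2-1/3$ we find
\be
\Gamma=\frac{(N-2)k^2T^3}{36\pi v^4}\ln\frac{aT}{k},\qquad
a=\exp\left(\frac43-\frac{15\zeta(3)}{2\pi^2}\right)=1.52\ldots
\ee
For $N=4$ the prefactor agrees with \cite{mrvb,trt}. Ref.~\cite{trt} quotes
the numerically determined value $a=1.56$, which differs from ours by
$0.025$ in $\ln a$. We have not traced this small difference.

\section{Appendix}

In this Appendix we estimate the omitted contributions relative to
$S\sim k^2T^2$. Logarithms are not displayed. Note that
$M/T\sim\lambda T/M\sim\sqrt\lambda$.

\paragraph{The $U$ term.}
On a $\sigma\pi_i$ pair of momentum $P$, the term with $t^{\mu\nu}$ has the
vertex $4(K\cdot P)^2/M^2$. The current $K\cdot j$, whose diagrams add up to
those of section 4, has the vertex $2K\cdot P$. Diagram by diagram the ratio
is of order $k/M_2$. The exception is the resonance $2K\cdot P=\pm M^2$,
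which gives $\Gamma_1$. The terms proportional to $g^{\mu\nu}$ carry $K^2$ in
place of $K\cdot P$ and are smaller still.

\paragraph{Self-contractions.}
Contracting two fields in $\xi_3$ leaves a term linear in $\pi_i$, which is
removed by (\ref{bar}). In $\xi_4$ it leaves a total derivative, which joins
$U$, and
\be
\frac{\langle\sigma^2\rangle-\langle\pi_i^2\rangle}{v^2}\,
2\sigma\partial^\nu\pi_i=-\frac{\mi^2}{M^2}\,2\sigma\partial^\nu\pi_i .
\ee
This changes the coefficient of the first term on the right hand side of
(\ref{second}) by $O(\sqrt\lambda)$.

\paragraph{Ladders in the external channel.}
In the symmetric phase, transport coefficients require the summation of
ladders, because a pair of degenerate particles propagates for a time
$1/\gamma$ \cite{jeon}. Here the only two-particle state with the quantum
numbers of $\pi_i$ is $\sigma\pi_i$. Its energy denominator is
$\Delta_p\pm V\cdot K$, which stays of order $M_2$ as $K\to0$. Each collision
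rung therefore costs $\gamma/M_2\sim\lambda$, and each contact rung costs
$\lambda B(0)\sim\sqrt\lambda$. This holds for all $k\ll M_2$. For the same
reason the velocity (\ref{c}) is the same for $k\gg\gamma$ and $k\ll\gamma$.

\paragraph{Soft loops.}
A loop with momenta of order $M$ costs $\lambda T/M$. Below $M$ the
self-interaction of the Goldstone modes is derivative, and a loop costs
$Tq/v^2$. The region of (\ref{S3}) where all momenta are below some $p\ll T$
has the weight $\int^pd^3p'\,n(1+n)/T^3\sim p/T$. Slow $O(N-1)$ singlet and
symmetric tensor fluctuations of the hard particles enter $\xi_3$ multiplied
by the gradient of the soft field. They are suppressed by $q^2/T^2$ relative
to (\ref{position}).

\paragraph{The $\sigma\sigma\pi$ cut.}
The vertex is $4K\cdot P_\pi/v$. With thermal Higgs particles, three on-shell
lines can balance $K$ only if the Goldstone momentum is at most of order
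$kT^2/M^2$. The squared vertex then costs $(k/M_2)^2$. Otherwise one line is
off shell, and there are three cases.
\begin{itemize}
\item A Goldstone line of momentum $q$, emitted by a Higgs particle of
momentum $p$, has a virtuality of at least about $q^2M^2/p^2$. The transverse
integration gives $|\im\Pi|$ divided by this virtuality, and the vertex gives
$q^2/p^2$. The product is $|\im\Pi|/M^2\lesssim\mi^2/M^2$.
\item A hard Higgs line is off shell by at least about $M^2$, which costs
$\lambda^2T^2/M^2$.
\item For a soft Higgs line, (\ref{sumrule}) applies with the static and the
asymptotic Higgs propagators. Both have the mass $M$ at leading order, and
their integrated difference is of order $\lambda T/M$.
\end{itemize}

\paragraph{Interactions among the three Goldstone lines.}
The time integral in (\ref{S3}) is cut off at $1/|\Omega|$ or earlier. A hard
line scatters in the medium during this time with a probability of order
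$\gamma/|\Omega|$. The directions with $|\Omega|\lesssim\gamma$ are
negligible for $k\gg\gamma$, owing to the weight $\Omega^2$. Scattering of
the soft line is not rare, and it is fully included in $G_R$. Its
interference with the scattering of a hard line is bounded by the geometric
mean of the two effects, so it also vanishes with $\gamma/k$. Finally, two of
the three lines can scatter directly on each other. The amplitude is of order
$\lambda$, and the additional loop gives
\be
\frac\lambda p\int dq\,n(q)\int\frac{d^2q_\perp}{q_\perp^2}
\sim\frac{\lambda T}{p}.
\ee

\paragraph{Four-particle cuts.}
The integral $H$ converges for massless lines, and masses change it by
$O(M/T)$. The operator $\xi_3$ reaches a four-particle cut through one cubic
vertex. The resulting amplitude is smaller than (\ref{W}) by $M^2$ divided by
the virtuality of the internal line. This ratio is $O(\lambda)$, except in a
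fraction $O(\lambda)$ of the phase space. The squares of the terms in which
that line approaches its mass shell are the self-energy insertions already
treated above and in section 4.2.

\section{Appendix}

\paragraph{The collision integral.}
In position space
$H=-\int d^4x\,G^3\partial_t^2G=3\int d^4x\,G^2(\partial_tG)^2$, where $G$ is
the massless Wightman function. The total frequency vanishes, so we may shift
$t\to t-i/2T$. With $\alpha=2\pi Tr$ and $\tau=2\pi Tt$,
\be
G=\frac1{4\pi^2r}\int_0^\infty\!dp\,\frac{\sin pr\,\cos pt}{\sinh(p/2T)}
=\frac{T^2}{2\alpha}\,\frac{\sinh\alpha}{\cosh\alpha+\cosh\tau}.
\ee
It follows that
\be
H=\frac{3T^6}{16\pi}\int_0^\infty\frac{d\alpha}{\alpha^2}
\int_{-\infty}^\infty\!d\tau\,
\frac{\sinh^4\alpha\,\sinh^2\tau}{(\cosh\alpha+\cosh\tau)^6}.
\ee
We integrate by parts in $\tau$ and use Heine's representation of the
Legendre functions,
\be
\int_{-\infty}^\infty\frac{d\tau}{(\cosh\alpha+\cosh\tau)^{l}}
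=\frac{2\,Q_{l-1}(\coth\alpha)}{\sinh^l\alpha}.
\ee
This gives
\be
H=\frac{3T^6}{40\pi}\int_0^\infty\frac{d\alpha}{\alpha^2}\,R(\alpha),\qquad
R=Q_3(\coth\alpha)-\coth\alpha\;Q_4(\coth\alpha).
\ee
Explicitly, with $s=\sinh\alpha$,
\be
R=\frac14+\frac{95}{24s^2}+\frac{35}{8s^4}+\alpha\,w'(\alpha),\qquad
w=\frac5{4s^2}+\frac{35}{32s^4}.
\ee
The function $R$ is even and vanishes as $\alpha^4$ at the origin. We extend
the integral to the whole real axis and close the contour in the upper
half-plane. Near $\alpha_l=i\pi l$ one has
$R(\alpha_l+y)=R(y)+\alpha_lw'(y)$, and the singular part of $w'(y)$ is
$-\frac{35}{8}y^{-5}-\frac{25}{24}y^{-3}$. The residue of $R/\alpha^2$ is
therefore $-\frac{25}{8}\alpha_l^{-3}-\frac{175}{8}\alpha_l^{-5}$. Summing
over $l\geq1$ and multiplying by $i\pi$, we obtain
\be
\int_0^\infty\frac{d\alpha}{\alpha^2}R
=\frac{25}{8}\left(\frac{\zeta(3)}{\pi^2}-\frac{7\zeta(5)}{\pi^4}\right),
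\qquad H=\frac{b\,T^6}{32\pi}.
\ee

\paragraph{The function $F$ at large argument.}
For $z\to\infty$ the step function in (\ref{F}) reduces to the conditions
$x,y>1/z$. We put $s=x+y$ and write $x^2+xy+y^2=s^2-xy$. In the term with
$s^2$ we use $n_xn_y=n_s(1+n_x+n_y)$ and integrate over $x$ at fixed $s$:
\be
\int_0^\infty\!ds\,s^2n_s(1+n_s)\left[s+2\ln(1-e^{-s})+2\ln z\right]
=6\zeta(3)+2A+\frac{2\pi^2}{3}\ln z .
\ee
Expansion in exponentials, together with Euler's sum
$\sum_{l<r}1/(l\,r^2)=\zeta(3)$, gives
\be
A=-2\sum_{l,r\geq1}\frac{r}{l\,(l+r)^3}=2\zeta(2)-4\zeta(3).
\ee
The term with $xy$ needs no cutoff:
\be
\int_0^\infty\!dx\,dy\;xy\,n_xn_y(1+n_{x+y})
=\sum_{l,r\geq1}\frac{\min(l,r)}{l^2r^2}=3\zeta(3).
\ee
The difference of the two terms is $(2\pi^2/3)(\ln z+1)-5\zeta(3)$.
Multiplication by $3/2\pi^2$ gives (\ref{Flarge}).

\end{document}
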